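\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Problem}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sqn}{\sqrt n}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Local and GHP limits of minimum spanning arborescences\\ with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the oriented edges of the complete graph on $n$ vertices i.i.d.\ weights with an arbitrary continuous law. We show that the minimum spanning arborescence has diameter of order $\sqn$, that it is tight in the Gromov--Hausdorff--Prohorov topology after rescaling, and that all but $O(\log^6 n)$ vertices use their cheapest edge. The last statement proves the conjecture of Bagchi and Ray that the local limit does not depend on the weights. If the weights have a density asymptotic to $ct^{q-1}$ at zero, we also prove convergence to a random real tree whose law depends on the weights only through $\min\{1,2q\}$.
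\end{abstract}

\section{Introduction}

Give each oriented edge of the complete graph on $[n]$ an independent weight with a continuous law $F$, and fix a root $\rho$. The \textbf{minimum spanning arborescence} (MSA) $\T_n$ is the lightest acyclic set of edges in which each vertex other than $\rho$ has exactly one outgoing edge. In this paper we find its local limit and the order of its diameter for every $F$. We also find its Gromov--Hausdorff--Prohorov (GHP) scaling limit when $F$ has a power-law density at zero.

Unlike that of the minimum spanning tree, the law of the MSA depends on $F$ \cite{RS}. For exponential weights, Bagchi and Ray \cite{BR} proved that the local limit is the Poisson$(1)$ Galton--Watson tree conditioned to survive. Their proof relies on memorylessness and does not cover even uniform weights. They conjectured that the conclusion holds for every continuous law on $(0,\infty)$ \cite[Conjecture 6.1]{BR}. This follows from our main result, which also controls the global geometry.

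\begin{theorem}\label{thm:main}
Let $F$ be a continuous law on $(0,\infty)$, possibly depending on $n$. Let $d_n$ be the graph distance of $\T_n$ and $\mu_n$ the uniform measure on $[n]$.
\begin{enumerate}[(i)]
\item With probability tending to $1$, all but $C\log^6n$ vertices use their cheapest outgoing edge in $\T_n$. Here $C$ is an absolute constant.
\item The spaces $(\T_n,d_n/\sqn,\mu_n,\rho)$ are tight in the rooted GHP topology. Every subsequential limit is almost surely a compact real tree of positive diameter whose measure has full support. In particular, $\mathrm{Diam}(\T_n)/\sqn$ and its reciprocal are tight.
\end{enumerate}
\end{theorem}

For comparison, the minimum spanning tree of the complete graph has distances of order $n^{1/3}$ \cite{ABR,ABGM}. The total weight of the MSA was studied by Frieze and Tkocz \cite{FT}, who compare it with a random mapping, and by Bagchi, de la Fuente and Krishnan \cite{BFK}, who prove a central limit theorem. We know of no published result on its diameter or scaling limit.

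We follow the strategy that Archer, Nachmias and Shalev \cite{ANS} used for uniform spanning trees. They pass from finite-dimensional to GHP convergence through the lower mass bound of \cite{ALW}. They prove that bound by a bootstrap over geometric scales, continued until a union bound over all vertices is affordable. Their estimates use Wilson's algorithm and negative correlations. In place of these we use the contraction walk of Ray and Sen \cite{RS} and the picture, due to \cite{BR}, of one giant contracted vertex growing by excursions.

The new difficulty is that we do not know from which vertex the giant is left. We overcome it by an estimate valid for all $F$: a cheap exit belongs to a subcritical branching process, while an expensive one can be used only after the exploration has moved to the next scale (Theorem \ref{thm:sparse}). This has a precedent in the use of subcriticality across scales in \cite{ABR}.

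\subsection{Notation and definitions}
The rooted GHP distance between two compact rooted metric probability spaces is the infimum, over isometric embeddings into a common space, of the maximum of the Hausdorff distance, the Prohorov distance and the distance between the roots; see \cite[Section 6]{Mie}. The \textbf{distance matrices} of such a space are the matrices of distances between the root and $k$ i.i.d.\ points, for $k\ge1$. If the measure has full support, an infinite sample is dense and its empirical measures converge. The laws of the distance matrices therefore determine the law of a random space with full support.

We write $c,C$ for positive constants and omit integer parts. An event depending on $n$ and $m$ holds \textbf{typically} if $\lim_{m\to\infty}\limsup_{n\to\infty}\pr(\text{it fails})=0$.

\subsection{The convergence theorem}\label{sec:limit}
The limit is built by a variant of Aldous's line-breaking construction \cite{Ald}. Fix $\gamma\in(0,1]$. Let $C_1<C_2<\cdots$ be a Poisson process of intensity $t\,dt$, and let $U_j$ be independent and uniform on $[0,C_j]$. Let $S_j$ be the component of $\bigcup_{i\le j}[U_i,C_i]$ containing $C_j$.

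Independently, take a Poisson process of marks $(x,a)\in(0,\infty)^2$ of intensity $\gamma a^{\gamma-1}dx\,da$. Every point $x$ starts with age $0$. At step $j$, increase the ages of all points of $S_j$ at unit speed until the age of some $x\in S_j$ reaches a new mark $(x,a)$. Put $V_j=x$ and let $\Delta_j$ be the duration of the step.

Fix $m$. Going down from $j=m-1$, call $j$ \emph{active} if $S_j\subset S_m$ and $S_j$ contains neither $V_m$ nor any $V_i$ with $i>j$ active. Cut $S_m$ at the points $C_j$, at $V_m$ and at the active $V_j$, and glue the pieces as follows.
\begin{itemize}
\item The right end of the piece ending at $C_j$ is glued to $U_j$.
\item For active $j$, the right end of the piece ending at $V_j$ is glued to the left end of the piece starting at $C_j$.
\end{itemize}
The result is a tree $M_m$. Root it at the right end of the piece ending at $V_m$ and give it normalized Lebesgue measure.

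\begin{theorem}\label{thm:conv}
For each $\gamma\in(0,1]$ there is a random compact rooted real tree $\M_\gamma$, with a probability measure of full support, whose distance matrices are the limits in law of those of $M_m$. If $F$ has a density $f$ with $f(t)\sim ct^{q-1}$ as $t\downarrow0$, for some $c,q>0$, then
\[
(\T_n,d_n/\sqn,\mu_n,\rho)\overset{(d)}{\longrightarrow}\M_\gamma,\qquad \gamma=\min\{1,2q\},
\]
in the rooted GHP topology.
\end{theorem}

Thus all $q\ge1/2$, and in particular uniform and exponential weights, give the same limit with the same normalization. We expect the laws of the $\M_\gamma$ to be distinct, but we do not prove this; see Section \ref{sec:end}.

\subsection{Corollaries}

\begin{corollary}[Conjecture 6.1 of \cite{BR}]
For every continuous $F$, the local weak limit of $\T_n$ seen from a vertex other than $\rho$ is the Poisson$(1)$ Galton--Watson tree conditioned to survive, oriented towards infinity.
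\end{corollary}
\begin{proof}
The cheapest edges form a uniform mapping without fixed points. Seen from a given vertex, this mapping converges locally to an infinite forward path with independent Poisson$(1)$ Galton--Watson trees attached, which is the stated tree. Its degrees are at most $\log n$ with probability tending to $1$. By Theorem \ref{thm:main}(i), for fixed $r$ only $(\log n)^{O(1)}$ vertices have different balls of radius $r$ in the mapping and in $\T_n$. The claim follows by symmetry.
\end{proof}

Diameter and height are GHP-continuous, so we also obtain the following.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:conv}, the diameter and height of $\T_n$, divided by $\sqn$, converge jointly in law to those of $\M_\gamma$.
\end{corollary}

\subsection{Organization}
Section \ref{sec:prelim} describes the contraction algorithm. Section \ref{sec:mass} proves the lower mass bound and Theorem \ref{thm:main}, leaving one estimate to Section \ref{sec:sparse}. Theorem \ref{thm:conv} is proved in Section \ref{sec:conv}, and Section \ref{sec:end} contains open questions.

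\section{Preliminaries}\label{sec:prelim}

\subsection{Arrows and blocks}
Attach to each vertex $x$ a Poisson process of rate $1$ on $(0,\infty)$. Each of its points $\xi$ is an \textbf{arrow} with tail $x$, weight $F^{-1}(1-e^{-\xi/n})$ and an independent uniform head in $[n]$. The lightest arrows from $x$ to $z$, for $x\ne z$, have i.i.d.\ weights of law $F$. So we may take $\T_n$ to be the MSA of the arrows.

The \textbf{first arrow} of $x$ has weight $w(x)$ and head $\varphi(x)$; note that $\varphi$ is a uniform random mapping. The other arrows are \textbf{spare}. The \textbf{gap} of a spare arrow is its weight minus $w(x)$. Since $F^{-1}$ is strictly increasing, gaps have no atoms, and almost surely there are no ties below.

We recall the Chu--Liu--Edmonds--Bock algorithm; see \cite{Edm} and \cite[Section 3]{RS}. Initially the \textbf{blocks} are the singletons, and each vertex has a clock set to $0$. To \textbf{draw} from a block $A$, advance the clocks of its vertices at unit speed until one reaches the weight of a new arrow of that vertex, and reveal the head. If the head is in $A$, the arrow is \emph{idle} and we draw again. Otherwise it is \emph{the arrow of $A$}. When the arrows of several blocks form a cycle, their union becomes a new block, their \emph{parent}, which has no arrow yet. The \textbf{age} of $x$ is its clock minus $w(x)$. The algorithm has two properties.

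\begin{enumerate}[(B1)]
\item The resulting nested family of blocks, and their arrows, do not depend on the order of the draws. (Draws from distinct blocks without arrows commute.)
\item Put $\ex([n])=\rho$, and let $B$ have parent $B'$. If $\ex(B')\in B$, put $\ex(B)=\ex(B')$. Otherwise \emph{retain} the arrow of $B$ and let $\ex(B)$ be its tail. The retained arrows form the MSA rooted at $\rho$, and every block $B$ spans a subtree directed towards $\ex(B)$.
\end{enumerate}

Usually one does not draw from blocks containing $\rho$. Their arrows are never retained, and drawing them lets us treat all roots at once. The weights only decide which unrevealed head is examined next. Hence \emph{the successive heads are i.i.d.\ uniform and independent of the weights}.

\subsection{The walk}
The \textbf{walk} from a vertex keeps a sequence of blocks and always draws from the last one. If the head is a new vertex, it is appended as a singleton. Otherwise the draw is a \textbf{closure}: the block containing the head is merged with all later ones.

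Run the walk forever from a uniform vertex, and order the vertices by discovery. At the $j$-th closure, let $E_j$ be the set of visited vertices, $T_j=|E_j|$, and $S_j$ the last block. Then $S_j$ is a terminal interval of $E_j$, and $\varphi(E_j)\subset E_j$. The next draw is the $j$-th spare arrow; call its tail $V_j$. The set $E_{j+1}\setminus E_j$ is \textbf{stick} $j$. It is a path of first arrows, and it may be empty. By coupon collecting, $S_j=[n]$ for $j\ge3n\log n$ with probability tending to $1$.

Given a root $\rho$, call $j$ \textbf{active} if $S_j$ contains neither $\rho$ nor any $V_i$ with $i>j$ active. For active $j$ we call $V_j$ an \emph{active tail}.

\begin{lemma}\label{lem:active}
The MSA consists of the active spare arrows and the first arrows of all vertices other than $\rho$ and the active tails. If $\rho\notin S_m$, then $\ex(S_m)=V_i$ for the unique active $i\ge m$ with $V_i\in S_m$.
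\end{lemma}
\begin{proof}
By (B2), the arrow of a block is retained exactly when the block contains neither $\rho$ nor the tail of a retained arrow of a larger block. The blocks are the singletons and the sets $S_j$. An idle spare arrow is never active, since then $S_{j+1}=S_j$.
\end{proof}

Let $\tau_N\in(0,n)$ solve $\tau_N^2=1.8N(n-\tau_N)$, so that $\tau_N\asymp\min\{\sqrt{Nn},n\}$.

\begin{lemma}\label{lem:birthday}
\begin{enumerate}[(a)]
\item In an i.i.d.\ uniform sequence in $[n]$, at least $\tau_N$ values have been seen by the $N$-th repeat, except with probability $C/\min\{N,n\}$.
\item For every $\theta>0$, typically $\sqrt{mn}\le T_m\le2\sqrt{mn}$ and $|E_m\setminus S_m|\le\theta\sqn$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number of repeats before $\tau_N$ values are seen is a sum of independent geometric variables with means $i/(n-i)$, $i<\tau_N$. For large $n$ its mean is at most $0.95N$ and its variance is at most $Nn/(n-\tau_N)$. Apply Chebyshev's inequality.

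(b) For fixed $m$, the numbers $T_j$ and the positions of the heads of the first $m$ closures, divided by $\sqn$, converge jointly in law to $(C_j,U_j)_{j\le m}$. The blocks $S_j$ converge to the intervals of the same name. We have $C_m\sim\sqrt{2m}$. With probability tending to $1$ as $m\to\infty$, we have $U_j<\theta$ for some $j\in[m-m^{3/4},m)$, and $U_m\le C_{m-m^{3/4}}$. In that case $S_m\supset[U_j,C_m]$.
\end{proof}

\subsection{Chains}
For a nonempty set $E$, an \textbf{$E$-block} is a maximal block disjoint from $E$. Run the walk from $v$ until a head falls in $E$. The resulting sequence of blocks is the \textbf{chain} from $v$ to $E$. Let $\ell_E(v)$ be its number of vertices, with $\ell_E(v)=0$ for $v\in E$. If no head of an arrow with tail outside $E$ has been revealed, then conditionally on what has been revealed,
\begin{equation}\label{eq:tail}
\pr(\ell_E(v)>t)\le3e^{-t|E|/n}.
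\end{equation}

The parent of a block contains the head of its arrow. By backward induction along the chain, all its blocks are $E$-blocks. So, by (B1), the chain is obtained by following the arrows of $E$-blocks from $v$. In particular, if $E'\setminus E$ is a union of chains to $E$ and $E\subset E'$, then
\begin{equation}\label{eq:sub}
\ell_E(v)\le\ell_{E'}(v)+\max_{z\in E'}\ell_E(z).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $S$ be a block and $\Gamma$ the path from $\ex(S)$ to $\rho$ in the MSA. Every vertex $v$ is within distance $\ell_S(v)$ of $S\cup\Gamma$.
\end{lemma}
\begin{proof}
The parent $B'$ of an $S$-block $B$ contains $S$, so $\ex(B')\in\Gamma$. Hence either the arrow of $B$ is retained or $\ex(B)\in\Gamma$. The path from $v$ to $\rho$ therefore stays in the chain from $v$ to $S$ until it meets $S\cup\Gamma$.
\end{proof}

\section{The lower mass bound}\label{sec:mass}

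All estimates in this section and the next are uniform in $F$.

\begin{theorem}\label{thm:mass}
For all $\kappa,\delta>0$ there is $\eta>0$ such that, for large $n$,
\[
\pr\big(\exists v:\ |B_{\T_n}(v,\kappa\sqn)|\le\eta n\big)\le\delta .
\]
\end{theorem}

We will show that every vertex is close to $S_m$, and that most vertices reach $S_m$ along first arrows. Both facts rest on the scarcity of active arrows.

\subsection{Active arrows}
Fix $m$ and put $D=E_m\setminus S_m$. An index $j\ge m$ is \textbf{main} if $S_j\supset S_m$. If $j$ is main and $i$ is the next main index, the \textbf{ear} of $j$ is $S_i\setminus S_j$. Note that closure $i$ is the first one after $j$ with head in $E_j$.

An index $j\ge m$ is \textbf{regular} if it is main and the head of closure $j+1$ lies in $S_j$, and \emph{irregular} otherwise. The ear of a regular $j$ is stick $j$. In general, the ear of $j$ consists of stick $j$, sticks of irregular index, and part of $D$.

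Let $j_1<\dots<j_s$ be the active main indices; there are none if $\rho\in S_m$. Apply Lemma \ref{lem:active} to $S_m$ and to the main block following each $S_{j_i}$. This gives
\begin{equation}\label{eq:line}
V_{j_1}=\ex(S_m),\qquad V_{j_{i+1}}\in\text{ear of }j_i,\qquad \rho\in\text{ear of }j_s .
\end{equation}

Let $N_0=m$ and $N_{r+1}=\lceil1.1N_r\rceil$. The \textbf{windows} are the intervals $W_r=[N_r,N_{r+1})$ with $N_r\le3n\log n$. Write $L_r=\log N_r$. The following is proved in Section \ref{sec:sparse}.

\begin{theorem}\label{thm:sparse}
Typically, for every window $W_r$ and every root, at most $CL_r^5$ indices in $W_r$ are active or irregular.
\end{theorem}

Call a stick \textbf{special} if its index is at least $m$ and is active or irregular. If $j\ge m$ is not main, then $S_j$ lies in sticks of irregular index. Together with \eqref{eq:line}, this shows that
\begin{equation}\label{eq:special}
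\rho\text{ and all active tails lie in }E_m\text{ or in special sticks.}
\end{equation}
By Lemma \ref{lem:birthday}(a), typically $T_{N_r}\ge\tau_{N_r}$ for all windows. We use this without further comment.

\begin{lemma}\label{lem:gamma}
For every $\theta>0$, typically, for every root the path $\Gamma$ from $\ex(S_m)$ to the root has length at most $\theta\sqn$.
\end{lemma}
\begin{proof}
After leaving $V_{j_i}$, the path cannot return to $S_{j_i}$. It stays in the next main block until it reaches the exit of that block. By \eqref{eq:line}, all its vertices except the first therefore lie in the ears of $j_1,\dots,j_s$, and so in $D$ or in special sticks.

A stick in $W_r$ has more than $t$ vertices with conditional probability at most $e^{-t\tau_{N_r}/n}$. So typically all sticks in every $W_r$ have at most $3L_rn/\tau_{N_r}$ vertices. The length of $\Gamma$ is then at most
\[
|D|+C\sum_rL_r^6\,\frac n{\tau_{N_r}}\le|D|+Cm^{-1/3}\sqn+C\log^7n .
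\]
Conclude with Lemma \ref{lem:birthday}(b).
\end{proof}

Call a vertex \textbf{direct} if its $\varphi$-orbit reaches $E_m$ without first meeting the root or an active tail. Up to that time its orbit is a path of the MSA.

\begin{lemma}\label{lem:direct}
Typically, for every root, at most $m^{-0.6}n$ vertices are not direct.
\end{lemma}
\begin{proof}
Given the walk up to closure $N$, the values of $\varphi$ outside $E_N$ are i.i.d.\ uniform. Write $T=T_N$. The orbit of a uniform vertex repeats itself before reaching $E_N$ with probability at most $\sum_ss(1-T/n)^s/n\le n/T^2$. Taking $N=m$, typically at most $m^{-0.9}n$ orbits miss $E_m$.

Next we bound the components of the graph of $\varphi$ restricted to $[n]\setminus E_N$. Take three uniform vertices, and let $t$ be the number of vertices on the orbit of the first before it reaches $E_N$ or repeats. They lie in one component only if the second orbit meets the first outside $E_N$, after $s$ new vertices say, and the third meets one of these two before $E_N$. This has probability at most
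\[
\E\sum_{s\ge0}\Big(1-\frac Tn\Big)^s\,\frac tn\cdot\frac{t+s}T\le\frac{Cn^2}{T^4}.
\]
Take $N=N_r$. By Markov's inequality, the largest component has at most $nL_r\min\{N_r,n\}^{-2/3}$ vertices, except with probability $CL_r^{-3}$. Typically this holds for all windows.

Since $\varphi(E_{N_r})\subset E_{N_r}$, all vertices whose orbit visits a given stick of $W_r$ lie in one such component. By \eqref{eq:special} and Theorem \ref{thm:sparse}, the fraction of vertices that are not direct is at most
\[
m^{-0.9}+C\sum_rL_r^6\min\{N_r,n\}^{-2/3}.
\]
This is at most $m^{-0.6}$ when $m$, and then $n$, is large.
\end{proof}

\subsection{Bootstrap argument}
The bound \eqref{eq:tail} for $E_m$ is too weak for a union bound over all vertices. As in \cite{ANS}, we improve it one scale at a time.

\begin{lemma}\label{lem:boot}
For every $\theta>0$, typically $\max_v\ell_{E_m}(v)\le\theta\sqn$. Moreover, typically, for every root all vertices are within distance $\theta\sqn$ of $S_m$ in the MSA.
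\end{lemma}
\begin{proof}
Stop the walk at closure $m$. Take uniform vertices $z_1,z_2,\dots$ and reveal in turn the chain from each to the set explored so far. Let $E^0=E_m$. For $r\ge1$, let $E^r$ be the explored set after $4^rm$ chains. Choose $R$ with $\log^2n\le2^R<2\log^2n$.

The starting points and heads form an i.i.d.\ uniform sequence, and every chain ends with a repeat. By Lemma \ref{lem:birthday}, typically $|E^r|\ge c2^r\sqrt{mn}$ for all $r\le R$.

The set $E^{r+1}\setminus E^r$ is the union of the chains to $E^r$ from at most $4^{r+1}m$ of the $z_i$. By \eqref{eq:tail}, one of these has more than $\theta2^{-r/2}\sqn/8$ vertices with probability at most
\[
3\cdot4^{r+1}m\exp\big(-c\theta2^{r/2}\sqrt m\big).
\]
The sum of these bounds over $r$ tends to $0$ as $m\to\infty$. At the last scale, \eqref{eq:tail} gives
\[
\pr\big(\max_v\ell_{E^R}(v)>\theta\sqn/2\big)\le3n\exp(-c\theta\log^2n)\to0 .
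\]
Since $\sum_r2^{-r/2}/8<1/2$, the first claim follows from \eqref{eq:sub}.

By \eqref{eq:sub} again, $\ell_{S_m}(v)\le\ell_{E_m}(v)+|D|$. As $\theta$ is arbitrary, the second claim follows from Lemmas \ref{lem:birthday}(b), \ref{lem:chain} and \ref{lem:gamma}.
\end{proof}

Now take independent uniform vertices $u_1,\dots,u_k$. For each $i$ in turn, follow the orbit of $u_i$ until the first vertex $y_i$ that is in $E_m$ or has already been seen on these orbits.

\begin{lemma}\label{lem:sample}
Let $k=k(m)\le m^{0.55}$ and $\theta,\beta>0$.
\begin{enumerate}[(a)]
\item Typically, every $i$ with $y_i\in E_m$ satisfies $d(u_i,y_i)\le\theta\sqn$ in the MSA. This holds uniformly over all choices of root that are independent of the $u_i$.
\item Let $k$ be fixed. Given the weights and the walk up to closure $m$, the law of $(y_1,\dots,y_k)$ is typically within $\theta$ in total variation of that of $k$ independent uniform points of $S_m$.
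\item Let $k=m^{0.55}$, and let $I\subset E_m$ be determined by the walk up to closure $m$, with $|I|\ge\beta\sqn$. Typically $I$ contains some $y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{lem:direct}, typically all $u_i$ are direct, since $km^{-0.6}\to0$. If $u_i$ is direct and $y_i\in E_m$, then $d(u_i,y_i)\le\ell_{E_m}(u_i)$. Apply Lemma \ref{lem:boot}.

(b), (c) Given everything before it, $y_i$ is uniform on the union of $E_m$ and the new vertices seen so far. The expected number of new vertices is at most $kn/T_m$, which is negligible compared with $T_m$. With Lemma \ref{lem:birthday}(b), this proves (b). It also shows that typically the union has at most $4\sqrt{mn}$ vertices throughout. While this is so, each $y_i$ lies in $I$ with conditional probability at least $\beta/(4\sqrt m)$. Since $k/\sqrt m\to\infty$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
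Let $\theta=\min\{1,\kappa/4\}$. Choose $m_0$ so that, for large $n$ and with probability at least $1-\delta/4$, all vertices are within $\theta\sqn$ of $S_{m_0}$ and $\sqn\le|S_{m_0}|\le2\sqrt{m_0n}$. Put $\beta=\theta/(10m_0)$. Divide $S_{m_0}$, in the order of discovery, into intervals of between $\beta\sqn$ and $2\beta\sqn$ vertices.

By Lemma \ref{lem:active}, an interval is a path of $\T_n$ unless it contains the end of a stick, the root or an active tail. There are at most $2m_0$ such vertices in $S_{m_0}$. So the intervals that are not paths contain fewer than $\theta\sqn$ vertices in total. Since $S_{m_0}$ spans a subtree, each of its vertices is within $\theta\sqn$ of an interval that is a path.

Now let $m$ be large and $k=m^{0.55}$. The number of intervals is bounded independently of $m$. By Lemma \ref{lem:sample}(a) and (c), typically each contains some $y_i$ with $d(u_i,y_i)\le\theta\sqn$. Hence, for a suitable $m$ and all large $n$, with probability at least $1-\delta/2$ every vertex is within $4\theta\sqn\le\kappa\sqn$ of $\{u_1,\dots,u_k\}$.

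The $u_i$ are independent of $\T_n$. If some ball of radius $\kappa\sqn$ has at most $n/(2k)$ vertices, they all miss it with conditional probability at least $1/2$. So we may take $\eta=1/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:active} and Theorem \ref{thm:sparse}, typically at most $m+C\log^6n$ vertices fail to use their first arrow. This gives (i).

If all balls of radius $\kappa\sqn$ have at least $\eta n$ vertices, then $1/\eta$ balls of radius $2\kappa\sqn$ cover $\T_n$. Since $\T_n$ is connected, its diameter is then at most $C\kappa\sqn/\eta$. Tightness follows from Theorem \ref{thm:mass} and the compactness criterion in \cite[Section 6]{Mie}. The lower mass bound passes to limits, which therefore have full support. They are real trees, being limits of trees whose edge lengths tend to zero. Finally, the preceding proof produced a path with $\beta\sqn$ vertices with probability at least $1-\delta$, so the limits have positive diameter.
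\end{proof}

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

We work on the typical event that $|D|\le\sqn$ and $T_{N_r}\ge\tau_{N_r}$ for all windows. Fix a window $W=W_r$ and write $N=N_r$, $L=L_r$ and $\tau=\tau_N$. Each of the four claims below fails with probability at most $CL^{-2}$, and none involves the root. This suffices, since $\sum_rL_r^{-2}\le C/\log m$.

\medskip\noindent\textbf{Claim 1.} \emph{At most $L^4$ indices in $W$ are irregular.}

An irregular index is caused by one of two kinds of closure, and each such closure causes at most two. Let $j$ be the most recent main index.

In the first kind, the head is a vertex discovered since closure $j$. The expected number of these before the next main index is at most $\sum_ss(1-T_j/n)^s/n\le n/T_j^2$. Summing over $m\le j<N_{r+1}$ gives at most $C\sum_j1/\min\{j,n\}\le CL$.

In the second kind, the head lies in the initial interval $E_j\setminus S_j\subset D$. It is then uniform on that interval, so the interval is at least halved with probability at least $1/2$. After $CL$ such closures in expectation, the interval is shorter than $\sqn/N$. From then on each ear ends in it with probability at most $1/N$.

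So the expected number of irregular indices below $N_{r+1}$ is at most $CL$. The claim follows from Markov's inequality.

\medskip
Let $Z_x(a)$ be the number of spare arrows of $x$ with gap at most $a$. Put
\[
b=N/L^2,\qquad p=1.3N/\tau .
\]
The function $a\mapsto\E\min\{Z_x(a),b\}$ increases continuously from $0$ to $b$, and $b>p$. Choose $a$ at which it equals $p$, and write $Z_x=Z_x(a)$. Listed in the order of discovery, the $Z_x$ are i.i.d.\ and independent of the sequence of heads.

\medskip\noindent\textbf{Claim 2.} \emph{If $j\in W$ is regular, and spare arrow $j'$ has its tail in stick $j$ and gap greater than $a$, then $j'\notin W$.}

Sum $\min\{Z_x,b\}$ over the vertices whose discovery index lies in $(\tau/100,\tau]$. The sum has mean at least $1.28N$ and variance at most $1.3Nb$. By Chebyshev's inequality it is at least $1.2N$, except with probability $CL^{-2}$.

For large $m$ we have $|D|\le\tau/100$, so all these vertices belong to $S_{j+1}$. The vertices of stick $j$ have age $0$ when they join $S_{j+1}$. Afterwards, whenever their clocks advance, so do all the clocks of $S_{j+1}$. When arrow $j'$ is drawn, every vertex of $S_{j+1}$ therefore has age greater than $a$, and all its arrows of gap at most $a$ have been drawn. Hence $j'>1.2N$.

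\medskip
Let $\mathcal F_j$ be generated by the walk up to closure $j$ and the weights of all arrows with tail in $E_j$. It determines $V_j$ and the gap of arrow $j$. For $j\in W$, the conditional expected size of stick $j$ is at most $(n-\tau)/\tau=\tau/(1.8N)$. Therefore
\begin{equation}\label{eq:subcrit}
\E\Big[\sum_{x\in\text{stick }j}\min\{Z_x,b\}\ \Big|\ \mathcal F_j\Big]\le\frac{p\tau}{1.8N}<\frac34 .
\end{equation}

\noindent\textbf{Claim 3.} \emph{At most $L^4$ sticks of $W$ contain a vertex with $Z_x>b$.}

By \eqref{eq:subcrit}, the expected number of such vertices is at most $N/b=L^2$. Apply Markov's inequality.

\medskip
For $j<j'$ in $W$, call $j'$ a \emph{child} of $j$ if arrow $j'$ has gap at most $a$ and its tail $x$ lies in stick $j$ and satisfies $Z_x\le b$. Let $g_j$ be the number of ancestors of $j$ in this forest. It is $\mathcal F_j$-measurable.

\medskip\noindent\textbf{Claim 4.} \emph{$g_j\le10L$ for all $j\in W$.}

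Let $G=\sum_{j\in W}(5/4)^{g_j}$. The number of children of $j$ is at most the sum in \eqref{eq:subcrit}. Separating the indices that have no parent from the others gives
\[
\E G\le N+\tfrac54\cdot\tfrac34\,\E G .
\]
Since $G$ is bounded, $\E G\le16N$. So $G\le N^2$ except with probability $16/N$, and the claim follows.

\medskip
Now take any root, and let $j<j'$ be consecutive active main indices in $W$. Suppose that $j$ is regular and that stick $j$ has no vertex with $Z_x>b$. By \eqref{eq:line}, $V_{j'}$ lies in stick $j$. By Claim 2, arrow $j'$ has gap at most $a$. Thus $j'$ is a child of $j$.

By Claims 1 and 3, the active main indices in $W$ split into at most $2L^4+1$ lines of descent. By Claim 4, each has at most $10L+1$ members. All other active indices in $W$ are irregular. This proves the theorem. \qed

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

The law of $\ex(S_m)$ depends on the walk up to times of order $n$. We show that this dependence is carried by a single parameter, whose influence is forgotten over many scales.

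\subsection{The law of the tails}
The weights of the arrows of one vertex form a Poisson process of intensity $nf/(1-F)$. Multiplying all weights by a suitable constant does not change $\T_n$, and makes this intensity
\[
\lambda_n(t)=(1+o(1))\,qt^{q-1}\qquad\text{uniformly for }t\le n^{0.9/q}.
\]
Let $\Delta_j$ be the time by which the clocks advance in the $j$-th spare draw. After that draw, $x$ has age
\[
A_j(x)=\sum_{i\le j:\ x\in S_i}\Delta_i .
\]
The \textbf{environment} consists of the starting vertex, the sequence of heads, and all the $w(x)$ and $\Delta_j$. It determines $\varphi$, the blocks and the ages. For $u\ge0$, let $\nu^n_{j,u}$ be the probability measure on $S_j$ proportional to $\lambda_n(w(x)+A_j(x)+u)$. The next lemma is the factorization behind Cox's partial likelihood \cite{Cox}.

\begin{lemma}\label{lem:cox}
Given the environment, the $V_j$ are independent with laws $\nu^n_{j,0}$. If $\rho\notin S_m$, then $\ex(S_m)$ is conditionally independent of $V_1,\dots,V_{m-1}$, and its law is a mixture of the $\nu^n_{m,u}$. Here $u$ ranges over the amounts by which $S_m$ ages between draw $m$ and later draws.
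\end{lemma}
\begin{proof}
Given $w(x)$, the gaps at $x$ form a Poisson process of intensity $\lambda_n(w(x)+\cdot)$. So, given the heads and $w$, the joint density of $(\Delta_j,V_j)_{j\le J}$ is $\prod_{j\le J}\lambda_n(w(V_j)+A_j(V_j))$ times a function of the environment. This holds for every $J$ and proves the first claim.

Whether $i$ is active depends only on the environment and on the $V_l$ with $l>i$. Given that $i\ge m$ is active and $V_i\in S_m$, the law of $V_i$ is therefore $\nu^n_{i,0}$ conditioned on $S_m$. All ages in $S_m$ have increased by the same amount $u$ since draw $m$, so this law is $\nu^n_{m,u}$. Apply Lemma \ref{lem:active}.
\end{proof}

The same proof applies to the construction of Section \ref{sec:limit}, with environment $(C_j,U_j,\Delta_j)_j$. The measures are then
\[
\nu_{j,u}(dx)\propto(A_j(x)+u)^{\gamma-1}dx\quad\text{on }S_j,\qquad u\in[0,\infty],
\]
where $\nu_{j,\infty}$ is uniform. To compare the two settings, put
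\[
h(a)=\int_0^\infty q(t+a)^{q-1}\,qt^{q-1}e^{-t^q}\,dt .
\]
As $a\downarrow0$, the function $h$ has a positive finite limit if $q>1/2$. It is asymptotic to a multiple of $\log(1/a)$ if $q=1/2$, and of $a^{2q-1}$ if $q<1/2$. In all cases $h$ is regularly varying of index $\gamma-1$. Define $a_n$ by $\int_0^{a_n}h=n^{-1/2}$. Then $n^{-C}\le a_n\le n^{-c}$ and $a_nh(a_n)\asymp n^{-1/2}$.

\begin{lemma}\label{lem:early}
Fix $m$. Divide positions in the discovery order by $\sqn$, and ages by $a_n$. Then the first $m$ closures, together with $(\Delta_j,V_j)_{j\le m}$, converge in law to their continuum counterparts. For $j\le m$, the Prohorov distance between $\nu^n_{j,u}$ and the measure on $S_j$ proportional to $(A_j+u)^{\gamma-1}$ tends to $0$ in probability, uniformly in $0\le u\le n^{0.7/q}$.
\end{lemma}
\begin{proof}
We may assume that $w(x)\le(\log n)^{2/q}$ for all $x$. The density of $w(x)$ is $(1+o(1))qt^{q-1}e^{-t^q}$ on bounded sets, and it is at most $2qt^{q-1}e^{-t^q/2}$ in this range. Hence $\E\lambda_n(w(x)+a)\sim h(a)$, uniformly in $0<a\le n^{0.8/q}$.

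The expected number of gaps at $x$ below $ta_n$ is therefore $(t^\gamma+o(1))/\sqn$. Given $w(x)$, this number is Poisson with mean asymptotic to $(w(x)+ta_n)^q-w(x)^q$. The second moment of this mean is $o(n^{-1/2})$: for $q\le1$ the mean is at most $(ta_n)^q$, and for $q>1$ its second moment is $O(a_n^2)$. So the rescaled pairs (position, gap) converge to the Poisson process of marks, independently of the heads. The first $m$ steps are an almost surely continuous function of the marks and the closures. This proves the first claim.

Next fix $\eps>0$ and an interval $I$ of at least $\eps\sqn$ positions. We claim that, in probability,
\begin{equation}\label{eq:lln}
\sum_{x\in I}\lambda_n(w(x)+a)=(1+o(1))|I|h(a)\qquad\text{uniformly in }\eps a_n\le a\le n^{0.8/q}.
\end{equation}
We may replace the summand by $q(w(x)+a)^{q-1}$. This changes by a factor at most $(1+\delta)^{|q-1|}$ when $a$ is multiplied by $1+\delta$. So it suffices to treat $O(\log n)$ values of $a$.

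If $q>1$, the variance of the sum divided by its squared mean is $O(1/|I|)$. If $q\le1$, this ratio is at most $Ca^{q-1}/(|I|h(a))$. The latter is nonincreasing in $a$ and is $O(a_n^q)$ at $a=\eps a_n$. Chebyshev's inequality now gives \eqref{eq:lln}.

The block $S_j$ splits into boundedly many intervals on which $A_j$ is constant. These intervals depend only on the heads, and with probability close to $1$ the values of $A_j/a_n$ on them lie in $[\eps,1/\eps]$. For $A,A'\in[\eps,1/\eps]$,
\[
\frac{h(a_nA+u)}{h(a_nA'+u)}-\Big(\frac{a_nA+u}{a_nA'+u}\Big)^{\gamma-1}\longrightarrow0\qquad\text{uniformly in }u\ge0 .
\]
For bounded $u/a_n$ this is regular variation. For large $u/a_n$ both terms are close to $1$, because $|d\log h/d\log a|\le|q-1|$. Applying \eqref{eq:lln} to a fine subdivision of these intervals proves the second claim.
\end{proof}

Only $u\le n^{0.7/q}$ is needed in Lemma \ref{lem:cox}, with probability tending to $1$. Indeed, ageing $S_m$ by $n^{0.7/q}$ uses at least $c|S_m|n^{0.7}$ spare arrows, whereas all active indices are below $3n\log n$.

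\subsection{Loss of memory}
In this subsection we work in the continuum. Fix $m$ and define main indices as before. Let $\mathcal P_i$ be the set of mixtures of the $\nu_{i,u}$.

Let $i<i'$ be main and $e\in S_{i'}$. Define the active indices below $i'$ using $e$ as the root, and define $\ex(S_i)$ as in Lemma \ref{lem:active}. Let $K_{i',i}(e,\cdot)$ be the law of $\ex(S_i)$ given the environment. By the proof of Lemma \ref{lem:cox}, it is the point mass at $e$ if $e\in S_i$, and belongs to $\mathcal P_i$ otherwise. These kernels compose, and $K_{i',i}$ maps $\mathcal P_{i'}$ into $\mathcal P_i$.

\begin{lemma}\label{lem:memory}
Almost surely, the total variation diameter of $\mathcal P_{m'}K_{m',m}$ tends to $0$ as $m'\to\infty$ through main indices.
\end{lemma}
\begin{proof}
Measure time by the amount that $S_m$ has aged since closure $m$. Let $S(t)$ be the main block that is ageing at time $t$. For $x\in S(t)$, let $b(x)$ be the time at which $x$ joined the main block, and let $A(t,x)\ge t-b(x)$ be its age. Call $x$ \emph{plain} if it joined with age $0$, so that $A(t,x)=t-b(x)$.

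\emph{Growth.} The points $(U_l,C_l)$ form a Poisson process of unit intensity on $\{u<c\}$. From a main index $i$, the increase of $C$ up to the next main index is therefore exponential with rate $C_i$. By the law of large numbers, $C_i^2\sim2k$ when $i$ is the $k$-th main index. Also $C_i-C_m\le|S_i|\le C_i$.

Given that this increase is $z$, there is a closure in between with probability at most $z^2/2$. The conditional expected length contributed by such increases is thus at most $3C_i^{-3}$, which is summable over main indices. Every point that is not plain lies in one of them or in $[0,C_m]$. So these points have finite total length.

The intensity of marks swept out during successive main steps forms an i.i.d.\ sequence of standard exponential variables. By concavity of $a^\gamma$, the total swept out by time $t$ is at most $|S(t)|t^\gamma$. Comparing this with $|S(t)|^2\sim2k$ shows that time tends to infinity and that $|S(t)|\le(2+o(1))t^\gamma$. Consequently there are arbitrarily large $s$ with $|S(2s)|\le3|S(s)|$.

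\emph{Minorization.} Put $Q(t)=\int_{S(t)}(1-b(x)/t)^{\gamma-1}dx$. By Fubini's theorem,
\[
\int_s^{2s}Q(t)\,dt\le\frac{2s|S(2s)|}\gamma .
\]
So there are arbitrarily large $t$ with $Q(t)\le6|S(t)|/\gamma$. For every $u\ge0$ and $x\in S(t)$,
\[
(A(t,x)+u)^{\gamma-1}\le(t+u)^{\gamma-1}(1-b(x)/t)^{\gamma-1},
\]
while for plain $x$ the left side is at least $(t+u)^{\gamma-1}$. Let $S_i=S(t)$. It follows that every $\nu_{i,u}$ dominates $1/Q(t)$ times Lebesgue measure on the plain points of $S_i$. Hence infinitely many main indices $i$ are \emph{good}, meaning that all members of $\mathcal P_i$ dominate a common measure of mass $\gamma/7$.

\emph{Contraction.} Let $i<i'$ be main. The plain points of $S_{i'}\setminus S_i$ are younger than all points of $S_i$, so they have at least as large a density under each $\nu_{i',u}$. Hence, for fixed $i$,
\[
\eps(i,i'):=\sup_u\nu_{i',u}(S_i)\longrightarrow0\qquad\text{as }i'\to\infty .
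\]
Suppose $i$ is good and $\pi,\pi'\in\mathcal P_{i'}$. Couple $\pi$ and $\pi'$ optimally. If the two points differ and both lie outside $S_i$, their images can be made equal with probability $\gamma/7$. Thus
\[
\|\pi K_{i',i}-\pi'K_{i',i}\|_{\rm TV}\le(1-\gamma/7)\|\pi-\pi'\|_{\rm TV}+2\eps(i,i').
\]
Given $\eps>0$ and $k$, choose good indices $i_1<\dots<i_k$ with $\eps(i_l,i_{l+1})\le\eps$. For all large main $m'$ we also have $\eps(i_k,m')\le\eps$. Iterating the last display bounds the diameter by $(1-\gamma/7)^k+14\eps/\gamma$.
\end{proof}

\subsection{Conclusion}
Fix $k$ and a bounded Lipschitz function $\Phi$ of $(k+1)\times(k+1)$ matrices. For a root $v$, consider the MSA rooted at $v$, with distances divided by $\sqn$. Let $\mathbf D_n(v)$ be the matrix of distances between $v,u_1,\dots,u_k$. Let $\mathbf D_{n,m}(v)$ be that between $\ex(S_m),y_1,\dots,y_k$, or $0$ if some $y_i\notin S_m$. By Lemmas \ref{lem:gamma} and \ref{lem:sample}, there are $\eps_m\to0$ such that
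\begin{equation}\label{eq:approx}
\limsup_n|\E\Phi(\mathbf D_n(v))-\E\Phi(\mathbf D_{n,m}(v))|\le\eps_m
\end{equation}
for every choice of root that is independent of the $u_i$. We use this with $v=\rho$ and with $v=V_{m'}$, where $m'\ge m$.

By Lemma \ref{lem:active}, the subtree spanned by $S_{m'}$ for the root $V_{m'}$ is obtained from the sticks by the cutting and gluing that defines $M_{m'}$. Distances in it depend continuously on the points involved, as long as these points are distinct. By Lemma \ref{lem:early} it converges to $M_{m'}$, which in particular is a tree. Let $\mathbf D(M_{m'})$ be the distance matrix of $M_{m'}$ with $k$ points. Lemma \ref{lem:sample}(b) and \eqref{eq:approx}, both at level $m'$, give
\begin{equation}\label{eq:one}
\lim_{m'}\limsup_n|\E\Phi(\mathbf D_n(V_{m'}))-\E\Phi(\mathbf D(M_{m'}))|=0 .
\end{equation}

Next we show that, for fixed $m$,
\begin{equation}\label{eq:two}
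\lim_{m'}\limsup_n|\E\Phi(\mathbf D_{n,m}(\rho))-\E\Phi(\mathbf D_{n,m}(V_{m'}))|=0 .
\end{equation}
By Lemma \ref{lem:birthday}(b), $m'$ is main with probability tending to $1$ in this double limit. Also $\rho\notin E_{m'}$ with probability tending to $1$.

Condition on the environment and on the $u_i$; this determines the $y_i$. For either root, Lemma \ref{lem:cox} shows that $V_1,\dots,V_{m'-1}$ and $\ex(S_{m'})$ are independent, that $V_j$ has law $\nu^n_{j,0}$, and that the law of $\ex(S_{m'})$ is a mixture of the $\nu^n_{m',u}$. The matrix $\mathbf D_{n,m}$ is the same function of these points for both roots. It depends on them only through $\ex(S_m)$ and $V_1,\dots,V_{m-1}$.

Pass to a subsequence along which the rescaled closures and durations up to $m'$, the $y_i$, and the two mixing measures on $[0,\infty]$ converge jointly. In the limit each $y_i\in S_m$ avoids the points $C_j$, and the tails have densities. So the continuity noted above applies. By Lemma \ref{lem:early}, the two conditional expectations converge to continuum expressions that differ only in the member of $\mathcal P_{m'}$ from which $\ex(S_{m'})$ is drawn. Their difference is at most $2\|\Phi\|_\infty$ times the diameter of $\mathcal P_{m'}K_{m',m}$. Lemma \ref{lem:memory} now gives \eqref{eq:two}.

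Combining \eqref{eq:approx}, \eqref{eq:one} and \eqref{eq:two}, and letting $m\to\infty$, we obtain
\[
\lim_{m'}\limsup_n|\E\Phi(\mathbf D_n(\rho))-\E\Phi(\mathbf D(M_{m'}))|=0 .
\]
Hence the distance matrices of $M_{m'}$ converge in law to those of any subsequential GHP limit of $\T_n$. By Theorem \ref{thm:main} such limits exist and have full support. They therefore all have the same law, which depends only on $\gamma$. This is the rooted form of the criterion in \cite[Theorem 6.5]{ANS}. Every $\gamma\in(0,1]$ arises from $q=\gamma/2$, so the proof is complete. \qed

\section{Comments and open questions}\label{sec:end}

The following is a heuristic only. For large $j$, the ratio $V_j/C_j$ should be distributed approximately as $B^\gamma$, where $B$ has law $\mathrm{Beta}(\gamma,\gamma)$. The active arrows would then form a renewal process on the logarithmic scale, with a rate depending on $\gamma$. This suggests two questions.

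\begin{open}
Are the laws of $\M_\gamma$, $0<\gamma\le1$, mutually singular? A positive answer would show that $q=1/2$ is the exact boundary of the universality class of uniform weights.
\end{open}

\begin{open}
Can $\log^6n$ be replaced by $\log n$ in Theorem \ref{thm:main}(i), for every $F$?
\end{open}

Our proofs use the complete graph through the fact that the head of an arrow is independent of its tail. It would be interesting to know whether Theorem \ref{thm:main}(ii) holds on the high-dimensional graphs of \cite{ANS}.

\end{document}
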